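\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\El}{E^\ell}
\newcommand{\Ef}{E^f}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\BSP}{\textsc{Bilevel Shortest Path}}
\newcommand{\Dir}{\textsc{BSP-Strong-Dir}}
\newcommand{\Undir}{\textsc{BSP-Strong-Undir}}
\newcommand{\QSAT}{$\exists\forall$-\textsc{DNF-SAT}}

\title{A Short Proof of the $\Sigma^p_2$-Completeness\\ of the Bilevel Shortest Path Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bilevel shortest path problem with strong path completion, a leader selects some of their edges, and a follower with a different cost function extends this selection to a simple $s$-$t$-path. Henke and Wulf proved that the problem is $\Sigma^p_2$-complete in directed and in undirected graphs. We give a short proof by one direct reduction from quantified satisfiability. It uses neither Hamiltonian paths nor a vertex fixing lemma, and the same graph serves for both cases. All costs are $0$ or $1$, and the follower pays for only one edge. A change of the follower's costs extends the theorem to the pessimistic setting and to cost functions that differ on a single edge.
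\end{abstract}

\section{Introduction}

A \emph{bilevel} optimization problem is a game in two moves. A \emph{leader} commits to a decision, a \emph{follower} answers optimally according to their own objective, and the leader pays for the combined outcome. To say that the leader can do well is to say that some cheap outcome exists which no alternative answer improves for the follower. Discrete bilevel problems therefore tend to lie in the class $\Sigma^p_2$, and many are complete for it~\cite{Jeroslow,Woeginger}.

This note concerns the {\BSP} problem of Henke and Wulf~\cite{HW}. Every edge of a graph belongs to one of the two players. In the \emph{strong path completion} variant, the edges selected by the two players must together form exactly an $s$-$t$-path. The decision problem is called {\Undir} or {\Dir}, depending on whether the graph is undirected or directed. The main result of~\cite{HW} is the following.

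\begin{theorem}[{Henke and Wulf~\cite[Theorem~10]{HW}}]\label{thm:main}
{\Undir} and {\Dir} are $\Sigma^p_2$-complete.
\end{theorem}

The original hardness proof has four stages. A quantified formula is first rewritten with three auxiliary variables per term. It is then passed through a reduction to the Hamiltonian path problem, such as that of~\cite{GJT}, whose required properties are left to inspection; this gives the hardness of a min-max Hamiltonian path problem \cite[Observation~11 and Lemma~12]{HW}. Next, a vertex fixing lemma simulates Hamiltonicity in the bilevel problem \cite[Lemma~8]{HW}. Finally, an edge gadget transfers the result to directed graphs \cite[Lemma~1]{HW}.

\textbf{Our results.}
We prove Theorem~\ref{thm:main} with one construction and one short lemma. The only result we import is the completeness of the quantified satisfiability problem from which~\cite{HW} also starts. Three features account for the saving.
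\begin{itemize}
\item Each clause is represented by a plain cycle, and the path can enter or leave this cycle only by way of a true literal. This replaces the first two stages.
\item The edges that are free for the leader form a path followed by a chain of $4$-cycles. The solutions of cost $0$ can thus be read off, and no other choice of the leader has to be analyzed. This replaces the vertex fixing lemma.
\item An assignment is recovered from a path by looking at vertex degrees, without regard to directions. This makes the last stage unnecessary.
\end{itemize}

\subsection{Related literature}

The problem belongs to the \emph{partitioned-items} bilevel problems, a term proposed in~\cite{HW}. Other $\Sigma^p_2$-hard members of this class are bilevel versions of knapsack~\cite{CCLW} and independent set~\cite{Muluk}. The proof in~\cite{HW}, which is the only earlier proof of Theorem~\ref{thm:main} that we know of, adapts the method of Gr\"une and Wulf~\cite{GW} for lifting NP-hardness proofs to the second level. That method has since been developed into general frameworks~\cite{GJOW,GOW}. They take a solution-preserving NP-hardness reduction as input, and we do not use them.

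Our ingredients have the following precedents. From~\cite{HW} we keep the containment argument and three ideas: the leader's edges force the path to visit prescribed places, the leader owns the edges of the existential variables, and the follower's costs depend on one extra variable. Letting the route of a chosen vertex or literal collect the gadgets that it covers is the pattern of the classic Hamiltonian cycle reductions~\cite{Karp,HU}. A cycle that is entered anywhere, traversed once, and left at the matching exit is the device by which Noon and Bean~\cite{NB} represent a cluster in the generalized traveling salesperson problem. Our degree argument is essentially the familiar proof that a triangular bipartite graph has only one perfect matching.

Adding a fresh variable to every clause is a folklore way to plant a solution, and planted solutions whose optimality is hard to decide appear already in~\cite{PS}. Jackiewicz, Kasperski, and Zieli\'nski~\cite{JKZ} confine a first-stage path to a subgraph of cost $0$ that encodes the existential variables, as we do. They study recoverable robust shortest paths in directed graphs and rely on the switch gadgets of~\cite{FHW}.

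\medskip

Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:proof} contains the reduction. Section~\ref{sec:further} draws some consequences, and Section~\ref{sec:conclusion} concludes.

\section{Problem formulation}\label{sec:def}

An instance $I$ consists of a simple graph $G=(V,E)$, directed or undirected, a partition of $E$ into the \emph{leader's edges} $\El$ and the \emph{follower's edges} $\Ef$, vertices $s$ and $t$ joined by at least one $s$-$t$-path, and costs $c,d\colon E\to\mathbb{Q}_{\ge0}$. Paths are simple and are identified with their edge sets, and the cost of an edge set is the sum over its elements. The leader solves
\[
\begin{aligned}
\OPT(I):=\min\ & c(X\cup Y)\\
\text{s.t. } & X\subseteq\El,\\
& Y\in\operatorname{arg\,min}\{d(Y') : Y'\subseteq\Ef,\ X\cup Y'\text{ is an $s$-$t$-path}\}.
\end{aligned}
\]
The minimum is taken over both $X$ and $Y$, so ties are broken in the leader's favor. This is the \emph{optimistic setting} used in~\cite{HW}. Given $I$ and a threshold $T$, the problems {\Undir} and {\Dir} ask whether $\OPT(I)\le T$.

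It is convenient to speak of the path $X\cup Y$ alone. Call an $s$-$t$-path $P$ \emph{stable} if there is no $s$-$t$-path $Q$ with $Q\cap\El=P\cap\El$ and $d(Q)<d(P)$. This says precisely that $P\cap\Ef$ is an optimal answer to $P\cap\El$. Hence
\begin{equation}\label{eq:stable}
\OPT(I)=\min\{c(P): P\text{ is a stable $s$-$t$-path}\}.
\end{equation}

\section{Strong path completion variant}\label{sec:proof}

We reduce from the following problem, which is $\Sigma^p_2$-complete by results of Stockmeyer~\cite{Stockmeyer} and Wrathall~\cite{Wrathall}.

\begin{quote}
\textbf{Problem} {\QSAT}

\textbf{Input:} A formula $\varphi=D_1\lor\dots\lor D_m$, where each $D_j$ is a nonempty conjunction of literals over $x_1,\dots,x_n$, and an integer $k$ with $0\le k\le n$.

\textbf{Question:} Can $x_1,\dots,x_k$ be set so that $\varphi$ is true for all values of $x_{k+1},\dots,x_n$?
\end{quote}

Take a new variable $z=x_0$. Let $C_j$ be the clause, viewed as a set of literals, that consists of $z$ and the negations of the literals of $D_j$. Then
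\[
\psi:=C_1\land\dots\land C_m\quad\text{is equivalent to}\quad z\lor\neg\varphi .
\]

\subsection{Encoding lemma}

We build a graph in which a path handles the variables one after another. For each variable, it picks a literal and then visits any desired subset of the clauses containing that literal.

The graph $G$ has vertices $a_i,b_i$ for $i=0,\dots,n$, a vertex $u^\lambda_0$ for each literal $\lambda$ of $x_0,\dots,x_n$, and two vertices $u^\lambda_j,v^\lambda_j$ whenever $\lambda\in C_j$. For $\lambda\in\{x_i,\overline x_i\}$, we use $v^\lambda_{m+1}$ as another name for $b_i$. Put $s:=a_0$ and $t:=b_n$. Fix a cyclic order of the literals of each clause. The edges are as follows (see Figure~\ref{fig}).

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ll}
Type & Edge & Present for\\ \hline
link edge & $(b_{i-1},a_i)$ & $i=1,\dots,n$\\
ring edge & $(v^\lambda_j,u^\mu_j)$ & $\lambda\in C_j$, where $\mu$ is the successor of $\lambda$ in $C_j$\\ \hline
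closing edge & $(u^\lambda_j,v^\lambda_j)$ & $\lambda\in C_j$\\
$\lambda$-jump & $(u^\lambda_h,v^\lambda_j)$ & $0\le h<j\le m+1$ such that both vertices exist\\
literal edge $e_\lambda$ & $(a_i,u^\lambda_0)$ & $\lambda\in\{x_i,\overline x_i\}$, $i=0,\dots,n$
\end{tabular}
\end{center}

The ring and closing edges of $C_j$ alternate along a directed cycle $R_j$ of length $2|C_j|\ge4$. For the undirected problem we just forget the directions, which leaves a simple graph.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  vx/.style={circle,draw,inner sep=0pt,minimum size=7.5mm,font=\small},
  pt/.style={circle,fill,inner sep=1.5pt},
  lead/.style={->,blue,line width=1.6pt},
  foll/.style={->,red}]
\node[vx] (a) at (0,0) {$a_i$};
\node[vx] (u0) at (1.8,0) {$u^\lambda_0$};
\node[vx] (v1) at (3.6,0) {$v^\lambda_1$};
\node[vx] (u1) at (5.2,0) {$u^\lambda_1$};
\node[vx] (v2) at (7,0) {$v^\lambda_2$};
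\node[vx] (u2) at (8.6,0) {$u^\lambda_2$};
\node[vx] (b) at (10.4,0) {$b_i$};
\node[pt] (p1) at (3.6,1.6) {};
\node[pt] (p2) at (5.2,1.6) {};
\node[pt] (q1) at (6.6,1.1) {};
\node[pt] (q2) at (7.3,1.9) {};
\node[pt] (q3) at (8.3,1.9) {};
\node[pt] (q4) at (9,1.1) {};
\node at (4.4,0.85) {$R_1$};
\node at (7.8,0.95) {$R_2$};
\draw[lead] (-1.3,0) -- (a);
\draw[lead] (b) -- (11.7,0);
\draw[->] (a) -- node[above] {$e_\lambda$} (u0);
\foreach \x/\y in {v1/p1,p2/u1,v2/q1,q2/q3,q4/u2}
  \draw[lead] (\x) -- (\y);
\foreach \x/\y in {u1/v1,p1/p2,u2/v2,q1/q2,q3/q4}
  \draw[foll,dashed] (\x) -- (\y);
\foreach \x/\y in {u0/v1,u1/v2,u2/b}
  \draw[foll] (\x) -- (\y);
\draw[foll] (u0) to[bend right=25] (v2);
\draw[foll] (u1) to[bend right=25] (b);
\draw[foll] (u0) to[bend right=38] (b);
\end{tikzpicture}
\caption{The part of $G$ for a literal $\lambda$ of $x_i$ that occurs in $C_1$ and $C_2$. Link and ring edges are thick and blue, closing edges are dashed, and $\lambda$-jumps are solid red. The unlabeled vertices belong to the other literals of the two clauses, whose jumps are not shown.}
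\label{fig}
\end{figure}

Let $F$ be the set of link and ring edges. An $s$-$t$-path \emph{encodes} an assignment of $x_0,\dots,x_n$ if it contains $F$ and its literal edges are exactly those of the true literals.

\begin{lemma}[Encoding lemma]\label{lem}\leavevmode
\begin{enumerate}[(i)]
\item Every assignment satisfying $\psi$ is encoded by a directed $s$-$t$-path.
\item Every $s$-$t$-path $P\supseteq F$, even one that ignores directions, encodes an assignment satisfying~$\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Select a true literal in each clause. Let $\lambda$ be the true literal of $x_i$, and let $j_1<\dots<j_r$ be the indices of the clauses in which it was selected, where possibly $r=0$. Go from $a_i$ to $b_i$ by
\begin{equation}\label{eq:route}
a_i\to u^\lambda_0\to v^\lambda_{j_1}\leadsto u^\lambda_{j_1}\to\dots\to v^\lambda_{j_r}\leadsto u^\lambda_{j_r}\to b_i ,
\end{equation}
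where $v^\lambda_j\leadsto u^\lambda_j$ is the cycle $R_j$ without its closing edge $(u^\lambda_j,v^\lambda_j)$. Join these routes by the link edges. Each $R_j$ is visited exactly once, and all its ring edges are used. The result is therefore a simple path that encodes the assignment.

(ii) The set $F$ is a matching that covers exactly the vertices other than $s$, $t$, and the $u^\lambda_0$. Since $P$ has degree $1$ at $s$ and $t$ and degree $2$ at its other vertices,
\begin{equation}\label{eq:one}
\text{every vertex other than the $u^\lambda_0$ lies on exactly one edge of $P\setminus F$.}
\end{equation}
At $a_i$, this means that $P$ contains exactly one of $e_{x_i}$ and $e_{\overline x_i}$. So $P$ encodes an assignment.

\emph{Claim.} If $P$ contains a $\lambda$-jump, where $\lambda\in\{x_i,\overline x_i\}$, then it contains a $\lambda$-jump to $b_i$.

To see this, take a $\lambda$-jump $(u^\lambda_h,v^\lambda_j)$ in $P$ with $j$ maximal, and suppose that $j\le m$. By~\eqref{eq:one} at $v^\lambda_j$, the closing edge $(u^\lambda_j,v^\lambda_j)$ is not in $P$. By~\eqref{eq:one} at $u^\lambda_j$, the path then contains a jump $(u^\lambda_j,v^\lambda_{j'})$ with $j'>j$. This contradiction proves the claim.

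Now let $\lambda$ be the true literal of $x_i$. Then $u^\lambda_0$ is an inner vertex of $P$, so $P$ contains a $\lambda$-jump, and hence a $\lambda$-jump to $b_i$. By~\eqref{eq:one} at $b_i$, it contains no $\overline\lambda$-jump to $b_i$, and hence no $\overline\lambda$-jump at all. Thus $P$ uses only jumps of true literals.

Finally, $P$ starts outside $R_j$ and contains the ring edges of $R_j$, so some edge of $P$ has exactly one end on $R_j$. Such an edge is a $\lambda$-jump with $\lambda\in C_j$. Hence every clause contains a true literal.
\end{proof}

\subsection[Completeness of the leader's problem]{$\Sigma^p_2$-completeness of the leader's problem}

It remains to distribute the edges and choose the costs. The leader will be able to afford only certain paths with $z=1$, while the follower switches to $z=0$ whenever the formula allows it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
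The following argument applies word for word to directed and to undirected graphs.

By~\eqref{eq:stable}, we have $\OPT(I)\le T$ if and only if there exists an $s$-$t$-path $P$ with $c(P)\le T$ such that all $s$-$t$-paths $Q$ with $Q\cap\El=P\cap\El$ satisfy $d(Q)\ge d(P)$. This shows containment in $\Sigma^p_2$.

For hardness, take the graph $G$ built from $\varphi$ and set
\[
\El:=F\cup\{e_{x_i},e_{\overline x_i}:1\le i\le k\},\qquad \Ef:=E\setminus\El .
\]
Let $H$ be the subgraph formed by the route
\[
s\to u^z_0\to v^z_1\leadsto u^z_1\to\dots\to v^z_m\leadsto u^z_m\to b_0
\]
through all clauses, as in~\eqref{eq:route}, by the link edges, and by the two routes $a_i\to u^\lambda_0\to b_i$ with $\lambda\in\{x_i,\overline x_i\}$ for each $i\ge1$. Define
\[
c(e):=\begin{cases}0&\text{if }e\in H,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad
d(e):=\begin{cases}1&\text{if }e=e_z,\\ 0&\text{otherwise,}\end{cases}
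\]
and let $T:=0$. This instance $I$ can be computed in polynomial time.

An $s$-$t$-path in $H$ has no freedom except to pick one of the two routes for each $i\ge1$, and it always contains $F$. So $H$ has one $s$-$t$-path $P_\alpha$ encoding each assignment $\alpha$ with $\alpha(z)=1$, and no other $s$-$t$-paths. By~\eqref{eq:stable}, we have $\OPT(I)=0$ if and only if some $P_\alpha$ is stable. Since $d(P_\alpha)=1$,
\begin{align*}
P_\alpha\text{ is stable}
\iff{}&\text{no $s$-$t$-path $Q$ has $Q\cap\El=P_\alpha\cap\El$ and $e_z\notin Q$}\\
\iff{}&\text{no assignment satisfying $\psi$ agrees with $\alpha$ on $x_1,\dots,x_k$ and has $z=0$}\\
\iff{}&\text{every assignment that agrees with $\alpha$ on $x_1,\dots,x_k$ satisfies $\varphi$.}
\end{align*}
The second equivalence is Lemma~\ref{lem}, because $\El$ consists of $F$ and the literal edges of $x_1,\dots,x_k$. The third holds because $\psi$ is equivalent to $z\lor\neg\varphi$. Hence $\OPT(I)\le0$ if and only if $(\varphi,k)$ is a yes-instance of {\QSAT}.
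\end{proof}

\section{Inapproximability and further consequences}\label{sec:further}

Two more results of~\cite{HW} can be read off the reduction. First, it is $\Sigma^p_2$-hard to tell $\OPT(I)=0$ from $\OPT(I)\ge1$, so the optimal value cannot be approximated within any factor in polynomial time unless $\mathrm{P}=\mathrm{NP}$. Second, the follower's problem is NP-hard: for $k=0$ and $X=F$, the follower can achieve cost $0$ exactly if the CNF formula $\neg\varphi$ is satisfiable.

We can also remove the dependence on tie-breaking. In the \emph{pessimistic setting}, the follower chooses, among their optimal answers, one that is most expensive for the leader. If $c=d$, both settings reduce to an ordinary shortest path problem. Disagreement on one edge already gives the full complexity.

\begin{corollary}
In both the optimistic and the pessimistic setting, {\Undir} and {\Dir} are $\Sigma^p_2$-complete even if the two cost functions differ on only one edge.
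\end{corollary}

\begin{proof}
The pessimistic optimum is at most $T$ if and only if there exists an $s$-$t$-path $P$ such that all $s$-$t$-paths $Q$ with $Q\cap\El=P\cap\El$ and $d(Q)\le d(P)$ satisfy $c(Q)\le T$. So this version also lies in $\Sigma^p_2$.

In the instance above, replace $d$ by $d':=c+Md$, where $M:=c(E)+1$. Then $c$ and $d'$ differ only on $e_z$. A path $Q$ has $d'(Q)<M$ if $e_z\notin Q$, and $d'(Q)=M+c(Q)$ otherwise. As $d'(P_\alpha)=M$, the same paths $P_\alpha$ are stable as before. Moreover, if $P_\alpha$ is stable, every optimal answer to $P_\alpha\cap\El$ yields a path $Q$ with $d'(Q)=M$, and thus with $c(Q)=0$. However ties are broken, the leader can therefore achieve cost $0$ exactly for the yes-instances of {\QSAT}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The $\Sigma^p_2$-completeness of the {\BSP} problem with strong path completion follows from a single graph, in which the paths through a fixed matching describe the satisfying assignments of a formula. This graph has vertices of large degree and is in general not planar. We have not examined whether an equally short argument works for planar graphs of bounded degree.

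\end{document}
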